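\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\lp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\title[Three-phase Muskat problem: global regularity]{Three-phase Muskat problem: global regularity for thin strips and touching interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stable three-phase Muskat problem in the plane, with equal viscosities. The initial interfaces are only Lipschitz, and the distance between them is only asked to be a doubling weight of order $\beta<2$. We prove that small slopes then give a global classical solution, with a smallness threshold that involves no length scale. This covers, uniformly in $\sigma$, all interfaces with small slope whose distance lies between $\sigma$ and $M\sigma$, for any given $M$. It also covers interfaces that touch with any order less than two: they separate instantly and never meet again. For contact of order two, singularities are known to form from arbitrarily small data.
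\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

With all physical constants set to one, a fluid of density $\rho$, velocity $u$ and pressure $P$ in a two-dimensional porous medium obeys the Incompressible Porous Media system
\begin{equation}\label{ipm}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad u+\nabla P+(0,\rho)=0,\qquad \nabla\cdot u=0 .
\end{equation}
In the stable three-phase Muskat problem, $\rho$ takes three values $\rho_0<\rho_1<\rho_2$, from top to bottom, in the regions separated by two graphs $f_1(x,t)\geq f_2(x,t)$. Rescale time so that $\rho_2-\rho_0=2$, and put $m_j=(\rho_j-\rho_{j-1})/2$, so that $m_1+m_2=1$. Then \eqref{ipm} becomes \cite{CG10,BM}
\begin{equation}\label{muskat}
\partial_tf_i=\sum_{j=1}^2\frac{m_j}{\pi}\,P.V.\int_\R\frac{\alpha\,(\partial_xf_i(x)-\partial_xf_j(x-\alpha))}{\alpha^2+(f_i(x)-f_j(x-\alpha))^2}\,d\alpha,\qquad f_i(x,0)=f_{i,0}(x).
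\end{equation}
We write $\theta=f_1-f_2$ for the width of the middle strip, and $\theta_0$ for its initial value.

Local existence for separated interfaces is due to C\'ordoba and Gancedo \cite{CG10} in three dimensions, and to Bierler and Matioc \cite{BM} in the plane. Conditional results excluding collisions are in these papers and in Gancedo and Strain \cite{GS}. Wang \cite{Wang} proved global decay estimates for perturbations of flat layers, under a smallness condition that depends on the widths. Castro and Zou \cite{CZ} asked for a theory that is uniform in the width, for data with $c\sigma\leq\theta_0\leq C\sigma$. They obtained a finite lifespan independent of $\sigma$ when the interfaces are small in an analytic norm and $\theta_0/\sigma$ is analytically close to a constant.

For two phases, a bound on the slope alone gives global regularity \cite{CGSV,Cam}. Our purpose is to prove a theorem of this kind for three phases. The strip will only be asked to satisfy
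\begin{equation}\label{D}
\int_J\theta_0\leq M\Big(\frac{|J|}{|I|}\Big)^{1+\beta}\int_I\theta_0\qquad\text{for all intervals } I\subset J .
\end{equation}
This condition does not see the size of $\theta_0$ or its horizontal scale. It holds with $\beta=0$ if $\sigma\leq\theta_0\leq M\sigma$, and it lets $\theta_0$ vanish like $|x|^\beta$. The precise result is Theorem \ref{main}, of which the following is a short form.

\begin{thm}
Let $0\leq\beta<2$ and $M\geq1$. There is $\epsilon>0$, depending only on $\beta$, $M$ and the densities, with the following property. Let $f_{1,0}\geq f_{2,0}$ be bounded functions with slopes at most $\epsilon$, such that \eqref{D} holds and $\inf_x\int_{x-1}^{x+1}\theta_0>0$. Then \eqref{muskat} has a global solution, whose interfaces are $C^{2,1/2}$ and at positive distance for all $t>0$. If $\inf\theta_0>0$, it is the only such solution with slopes at most $1/4$.
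\end{thm}

In the setting of \cite{CZ} the lifespan is therefore infinite. Neither analyticity nor any regularity or smallness of the oscillations of $\theta_0/\sigma$ is needed. We also prove convergence to the two-phase problem as $\sigma\to0$ (Corollary \ref{thin}).

\begin{rem}\label{sharp}
The behavior changes at $\beta=2$. If $m_1=m_2$ and $f_2=-f_1$, then \eqref{muskat} is the Muskat problem on the half-plane. By the results of Zlato\v{s} \cite{Z1,Z2}, for every small $\epsilon$ the classical solution with $f_{1,0}=\epsilon\sin^2x$ keeps the contact and becomes singular in finite time. These data satisfy \eqref{D} with $\beta=2$ and $M$ independent of $\epsilon$.
\end{rem}

\subsection{Previous results for two phases.}
Local existence in $H^3$ was proved by C\'ordoba and Gancedo \cite{CG07}, and in the critical space $H^{3/2}$ by Alazard and Nguyen \cite{AN}. Large solutions can turn over and lose smoothness \cite{CCFGL,CCFG}. Slopes below one obey a maximum principle \cite{CG09}. From it, Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV} obtained global regularity for small slopes, and Cameron \cite{Cam} for slopes below one. For corners, see \cite{GGHP}.

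For two interfaces the kernel that couples the slopes changes sign, and the resulting Gronwall estimate is only useful for times of order $\inf\theta$. We use the maximum principle only on that time scale.

\subsection{Thin strips and the porous medium equation.}
Thin layers are formally described by degenerate parabolic equations, see Escher, Matioc and Matioc \cite{EMM}. Here the relevant one is
\begin{equation}\label{pme}
\partial_t\Theta=2m_1m_2\,\partial_x(\Theta\,\partial_x\Theta).
\end{equation}
For \eqref{pme}, zeros of order less than two fill in at once, while quadratic zeros wait \cite{Vaz}. We transfer the Harnack theory of \eqref{pme}, due to Aronson and Caffarelli \cite{AC}, B\'enilan, Crandall and Pierre \cite{BCP} and Dahlberg and Kenig \cite{DK}, to the full system. The transfer is a compactness argument in the spirit of Avellaneda and Lin \cite{AL}. It rests on a Schauder estimate that is uniform in the width. Freezing of coefficients has been used for a single Muskat interface, see for instance \cite{CHN}.

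\subsection{Organization of the paper.}
Section \ref{setting} contains the equations, two preliminary lemmas and the main theorem. The proof is a bootstrap on four assumptions. The central part is Section \ref{apriori}, where the Schauder estimate is proved. Section \ref{distance} controls the width and Section \ref{slope} the slopes. Section \ref{proof} gives the local theory and concludes.

\section{Functional setting and main Theorem}\label{setting}

We write $p_i=\partial_xf_i$, $B(x,r)=[x-r,x+r]$, $\delta_rF=F(\cdot+r)-F$ and $\Lambda=|\partial_x|$. The H\"older seminorms are denoted by $[\,\cdot\,]_\gamma$. Following \cite{CZ}, we use the mean interface $h=m_1f_1+m_2f_2$, so that $f_1=h+m_2\theta$ and $f_2=h-m_1\theta$.

\subsection{The equations.}
Let $f$ be bounded, with $f'$ H\"older continuous and $|f'|\leq1/4$. An interface $f$ with density jump $2$ induces at the point $(x,f(x)+y)$ the velocity $u_2+\ii u_1=w_f(x,y)$, where
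\[
w_f(x,y)=-\frac1\pi P.V.\!\int\frac{f'(x-\alpha)\,d\alpha}{\alpha+\ii(f(x)-f(x-\alpha)+y)}
=\frac1{\pi\ii}\int\Big[\frac1{\alpha+\ii(f(x)-f(x-\alpha)+y)}-\frac1{\alpha+\ii y}\Big]d\alpha .
\]
Thus $w_f=\mathcal C_f(x+\ii f(x)+\ii y)$ with $\mathcal C_f$ holomorphic off the graph, and
\begin{equation}\label{far}
|\mathcal C_f^{(k)}|\lesssim\|f'\|_\infty|y|^{-k}\quad(k=1,2),\qquad |w_f-w_g|\lesssim\|f-g\|_\infty|y|^{-1}.
\end{equation}
We split $w_f=w_f^\lin+R_f$, where $w_f^\lin=e^{-|y|\Lambda}(-\Lambda f+\ii\,\mathrm{sgn}(y)f')$ is the linear part.

For $y\geq0$ let $w_j(x,y)=w_{f_j}(x,(-1)^jy)$, the value at $y=0$ being the limit from the side of the strip. Define $w_j^\lin$ and $R_j$ in the same way. With $\{i,j\}=\{1,2\}$, put
\[
w^{(i)}=m_iw_i(\cdot,0)+m_jw_j(\cdot,\theta),\qquad w^{(0)}=m_1w_1(\cdot,0)+m_2w_2(\cdot,0),\qquad U^{(k)}=\Im w^{(k)} .
\]
Then $w^{(i)}$ is the velocity of the middle fluid on the interface $f_i$, and \eqref{muskat} reads
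\begin{equation}\label{kin}
\partial_tf_i+U^{(i)}p_i=\Re w^{(i)} .
\end{equation}
Along a path with $\dot Y=U^{(i)}(Y,t)$ this gives
\begin{gather}
\partial_tf_i+\dot Yp_i+m_i\Lambda f_i=m_i\Re R_i(\cdot,0)+m_j\Re w_j(\cdot,\theta)-\big(U^{(i)}-U^{(i)}(Y)\big)p_i,\label{single}\\
\Big|\frac d{dt}\theta(Y(t),t)\Big|\leq2\big|w^{(1)}-w^{(2)}\big|(Y(t),t).\label{gap}
\end{gather}
By incompressibility, the width is carried by the mean horizontal velocity in the strip:
\begin{equation}\label{mass}
\partial_t\theta+\partial_x(\theta U)=0,\qquad U=\sum_jm_j\int_0^1\Im w_j(\cdot,\lambda\theta)\,d\lambda .
\end{equation}

Two more forms are needed for maximum principles. Let $\alpha=x-\xi$, $\Delta_{ij}=f_i(x)-f_j(\xi)$ and
\[
K_{ij}=\frac{\alpha}{\pi(\alpha^2+\Delta_{ij}^2)},\qquad k_{ij}=-\partial_xK_{ij}=\frac{\alpha^2-\Delta_{ij}^2+2\alpha\Delta_{ij}p_i(x)}{\pi(\alpha^2+\Delta_{ij}^2)^2}.
\]
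For slopes at most $1/4$ we have $k_{ii}\geq0$, and $|k_{ij}|\lesssim(\alpha^2+\theta(x)^2)^{-1}$ if $i\neq j$. Moreover,
\begin{gather}
\partial_tf_i=\sum_jm_j\Big(j-i+\frac1\pi P.V.\int\frac{\alpha p_i(x)-\Delta_{ij}}{\alpha^2+\Delta_{ij}^2}\,d\xi\Big),\label{comp}\\
\partial_tp_i+\tilde U_i\,\partial_xp_i=\sum_jm_j\,P.V.\int k_{ij}\,\big(p_j(\xi)-p_i(x)\big)\,d\xi,\label{slopeeq}
\end{gather}
where $\tilde U_i=-\sum_jm_j\,P.V.\int K_{ij}\,d\xi=U^{(i)}+O(|p_i|)$. The derivative of the integrand in \eqref{comp} with respect to $\Delta_{ij}$ is $-\pi k_{ij}$.

\subsection{Preliminaries}
The first lemma is a pointwise version of Privalov's theorem. Let
\[
\Omega_v(x,r)=\sup_{x'\in B(x,r)}\int_0^r\osc_{B(x',s)}v\,\frac{ds}s+r\int_r^\infty\osc_{B(x,s)}v\,\frac{ds}{s^2}.
\]
Note that $\Omega_v\lesssim r^\gamma[v]_\gamma$ for $0<\gamma<1$.

\begin{lem}\label{priv}
Let $f,g$ be as above, with slopes at most $N\leq1/4$, and let $e=g-f$. Let $|x-x'|\leq r$ and $|y-y'|\leq r$, with $y,y'$ of the same sign ($0^\pm$ included), and write $DF=F(x',y')-F(x,y)$. Then
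\[
|Dw_f^\lin|\lesssim\Omega_{f'}(x,r),\qquad |DR_f|\lesssim N\Omega_{f'}(x,r),\qquad
|D(R_g-R_f)|\lesssim N\Omega_{e'}(x,r)+\Omega_{f'}(x,r)\sup_{B(x,r)}|e'| .
\]
\end{lem}

\begin{proof}
We prove the last bound. Let $a,b$ be the means of $f',e'$ between $\xi$ and $x'$. Then $\pi\ii(R_g-R_f)(x',y')=\int\Phi(x'-\xi,y',a,b)\,d\xi$, where
\[
\Phi=G(\alpha,y,a+b)-G(\alpha,y,a),\qquad G(\alpha,y,a)=\frac{-\alpha^2a^2}{(\alpha+\ii y)^2(\alpha+\ii y+\ii\alpha a)} .
\]
The function $\Phi$ is smooth and homogeneous of degree $-1$ in $(\alpha,y)\neq0$, and odd in $\alpha$ when $y=0$. Its derivatives in $b$ and $a$ carry factors $O(N)$ and $O(|b|)$ respectively. For constant $a,b$, it follows that the integrals of $\partial_b\Phi$ and $\partial_a\Phi$ over $|\alpha|<r$ are $O(N)$ and $O(|b|)$, uniformly in $r$ and $y$. Also, $P.V.\int\Phi\,d\alpha$ depends on $y$ only through its sign. We may therefore subtract $\Phi(x'-\xi,y',f'(x),e'(x))$ from the integrand.

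Put $\omega(s)=N\osc_{B(x,s)}e'+|e'(x)|\osc_{B(x,s)}f'$. If $s=|\xi-x|\geq2r$, the gradient of the new integrand in $(x',y')$ is $O(\omega(s)s^{-2})$, because $\partial_{x'}a=(f'(x')-a)/(x'-\xi)$ and likewise for $b$. This region contributes $r\int_{2r}^\infty\omega s^{-2}ds$ to the difference. On $|\xi-x'|<r$, replacing $(a,b)$ by $(f'(x'),e'(x'))$ costs
\[
\int_0^r\Big(N\osc_{B(x',s)}e'+|e'(x')|\osc_{B(x',s)}f'\Big)\frac{ds}s ,
\]
and what is left is $O(\omega(r))$. The remaining $\xi$ contribute $O(\omega(2r))$. These two estimates apply also at $(x,y)$, and the last bound follows.

The second bound is the last one for the pair $(0,f)$. The first is proved in the same way with $\Phi=\alpha b(\alpha+\ii y)^{-2}$.
\end{proof}

Comparing with $|y|=1$ and using \eqref{far}, we find
\begin{equation}\label{sup}
\|w_f\|_\infty\lesssim\|f\|_\infty+[f']_{1/2}.
\end{equation}

We measure the size of $F$ at the point $x$ and the scale $r$ by
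\[
\lp{F}_{x,r}=\sup\Big\{\Big|\int\psi(y)F(x-ry)\,dy\Big|:\ \mathrm{supp}\,\hat\psi\subset\{\tfrac12\leq|\xi|\leq2\},\ \|\hat\psi\|_{C^{20}}\leq1\Big\}.
\]
Clearly $\lp{F'}_{x,r}\lesssim r^{-1}\lp F_{x,r}$. Let $z=1+|y-x|/r$. Since $e^{\ii\xi}-1$ does not vanish on the support of $\hat\psi$, for any constant $c$ we have
\begin{equation}\label{test}
\lp F_{x,r}\lesssim\min\Big\{\sup_y\frac{|F(y)-c|}{z^{10}},\ \sup_y\frac{|\delta_r^2F(y)|}{z^{10}},\ \int\frac{|F(y)|}{z^{10}}\frac{dy}r\Big\}.
\end{equation}
Conversely, for bounded continuous $F$ the Littlewood--Paley decomposition gives
\begin{equation}\label{LP}
\begin{aligned}
\osc_{B(x,s)}F&\lesssim\int_0^\infty\min(1,s/\varrho)\sup_{y\in B(x,s)}\lp F_{y,\varrho}\,\frac{d\varrho}\varrho,\\
\osc_{B(x,s)}\delta_rF&\lesssim\int_0^\infty\min(1,s/\varrho)\min(1,r/\varrho)\sup_{y\in B(x,s+r)}\lp F_{y,\varrho}\,\frac{d\varrho}\varrho .
\end{aligned}
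\end{equation}

Around two flat interfaces at distance $d$, the linearization of \eqref{muskat} is $\partial_tf+A_df=0$, where
\[
A_d=\Lambda S(e^{-d\Lambda}),\qquad S(E)=\begin{pmatrix}m_1&m_2E\\m_1E&m_2\end{pmatrix}.
\]
One of its two modes is only weakly damped at scales $r\gg d$, as observed in \cite{CZ,Wang}.

\begin{lem}\label{duh}
Let $X$ be a $C^1$ path on $[t-\tau,t]$, and write $\lp F_s=\lp{F(\cdot,s)}_{X(s),r}$.
\begin{enumerate}
\item[(a)] If $\partial_sf+\dot X\partial_xf+m\Lambda f=F$ with $m\in\{m_1,m_2,1\}$, then
\[
\lp{\partial_xf}_t\lesssim e^{-c\tau/r}\lp{\partial_xf}_{t-\tau}+\sup_s\lp F_s .
\]
\item[(b)] If $\partial_sf+\dot X\partial_xf+A_df=(F_1,F_2)$ and $b=\min(1,d/r)$, then
\[
\lp{\partial_xf}_t\lesssim e^{-cb\tau/r}\lp{\partial_xf}_{t-\tau}+\sup_s\big(\lp{F_1}_s+\lp{F_2}_s+b^{-1}\lp{F_1-F_2}_s\big).
\]
\end{enumerate}
The constants depend only on $m_1,m_2$.
\end{lem}

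\begin{proof}
Translate so that $X=0$, differentiate in $x$, and use Duhamel's formula. On $r|\xi|\in[\frac12,2]$, the multiplier $e^{-sm|\xi|}$ and its derivatives in the variable $r\xi$ are $O(e^{-cs/r})$. This gives (a).

The eigenvalues of $S(E)$ are $e_\pm=\frac12\big(1\pm\sqrt{(m_1-m_2)^2+4m_1m_2E^2}\big)$. They and the spectral projections $\Pi_\pm$ are smooth in $E\in[0,1]$; when $m_1=m_2$, the projections are constant. We have $e_+\geq\frac12$ and $e_-=m_1m_2(1-E^2)/e_+$. For $E=e^{-d|\xi|}$ and $r|\xi|\in[\frac12,2]$, the function $(1-E)/b$ is bounded above and below and has bounded derivatives in $r\xi$. So the two modes decay like $e^{-cs/r}$ and $e^{-cbs/r}$. Finally,
\[
\Pi_-F=(F_1-F_2)\,\Pi_-(1,0)^T+F_2\,\Pi_-(1,1)^T ,
\]
and $\Pi_-(1,1)^T$ vanishes at $E=1$, so it carries a factor $b$. Integrating in time gives (b).
\end{proof}

\subsection{Statement of the main result}
By a \emph{solution} on $[0,T]$ we mean a pair $f_1,f_2\in C([0,T];L^\infty)$ such that, on every $[t_0,T]$ with $t_0>0$, both functions are bounded in $C^{2,1/2}(\R)$, $\inf\theta>0$, and \eqref{muskat} holds pointwise.

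\begin{thm}\label{main}
Let $0\leq\beta<\beta'<2$ and $M\geq1$. For every sufficiently small $\nu>0$ there are $\epsilon,C>0$, depending only on $\nu,\beta,\beta',M,m_1$, such that the following holds. Let $f_{1,0}\geq f_{2,0}$ be bounded, with $\|\partial_xf_{i,0}\|_\infty\leq\epsilon$, and assume \eqref{D}. Put
\[
a(t)=\inf_{x\in\R}\frac1{t^2}\int_{x-t}^{x+t}\theta_0 ,
\]
and assume $a(1)>0$. Then \eqref{muskat} has a global solution, and for all $t>0$
\begin{gather}
\|\partial_xf_i(t)\|_\infty\leq\nu,\qquad[\partial_xf_i(t)]_{1/2}\leq Ct^{-1/2},\label{est1}\\
\inf_x\theta(x,t)\geq C^{-1}t\,\min\big\{a(t),\,a(t)^{2/(2-\beta')}\big\}>0.\label{est2}
\end{gather}
If $\inf\theta_0>0$, the solution is unique among those with slopes at most $1/4$.
\end{thm}

\begin{cor}\label{thin}
Given $M\geq1$ and $0<\eta\leq1/4$, there are $\epsilon,C>0$, independent of $\sigma$, such that the following holds. If the data are bounded, have slopes at most $\epsilon$ and satisfy $0<\sigma\leq\theta_0\leq M\sigma$, then for all $t\geq0$
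\[
C^{-1}\sigma(1+t/\sigma)^{-\eta}\leq\theta\leq C\sigma(1+t/\sigma)^\eta,\qquad\|f_i(t)-\bar f(t)\|_\infty\leq C(\sigma+\sigma^{1/4}t^{3/4}).
\]
Here $\bar f$ is the two-phase solution of \cite{Cam}, with densities $\rho_0,\rho_2$ and datum $m_1f_{1,0}+m_2f_{2,0}$.
\end{cor}

\begin{rem}[Examples and limitations]
Let $E$ be a porous closed set, such as a point, a lattice or the middle-thirds Cantor set, and let $1\leq\beta<2$. Then $\theta_0=\sigma+c\min(1,\mathrm{dist}(x,E))^\beta$ satisfies \eqref{D} with $M$ independent of $\sigma\geq0$ and $c>0$. We do not prove uniqueness for touching data. The constant $\epsilon$ comes from a compactness argument and is not explicit.
\end{rem}

\begin{rem}[The two scales]
At time $t$, the mean interface is smooth at the scale $t$. A thin strip is only smooth at the much shorter scale $\sqrt{t\theta}$, which varies from point to point, and it is stretched by a velocity whose gradient is not integrable in time. The weight \eqref{weight} below has one term for each scale. Its first term grows at most like $r^{(2+\beta')/4}$, and Lemma \ref{priv} preserves such growth when the exponent is less than one. This is the same restriction, $\beta'<2$, as in the theory of \eqref{pme}.
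\end{rem}

\section{A priori Schauder estimate}\label{apriori}

\subsection{Bootstrap assumptions}
In Sections \ref{apriori}--\ref{slope} we consider a solution on $[0,T]$ whose data satisfy \eqref{D}, $\inf\theta_0>0$ and $|\partial_xf_{i,0}|\leq\epsilon\leq\nu$. For small times it is the solution given by Proposition \ref{local}, whose proof uses only Section \ref{setting}. Put
\[
V_t(I)=\int_I\theta(x,t)\,dx,\qquad\bar\theta(x,r,t)=\frac{V_t(B(x,r))}{2r},\qquad\ell(x,t)=\sqrt{t\,\theta(x,t)} ,
\]
\begin{equation}\label{weight}
W(x,r,t)=\min\Big(1,\frac{\bar\theta(x,r,t)}t\Big)^{1/4}\Big(\frac rt\Big)^{1/2},\qquad\cW=W+\nu^{1/2}\Big(\frac rt\Big)^{3/2}.
\end{equation}
By \eqref{sup} and \eqref{mass}, $U$ is Lipschitz in $x$ for $t>0$ and is $O(t^{-1/2})$ near $t=0$. A \emph{trajectory} is a solution of $\dot X=U(X,t)$; it extends continuously to $t=0$. A \emph{material interval} $J(t)$ is one whose endpoints are trajectories. Its volume $V_t(J(t))$ is constant.

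We assume the following for $0<t\leq T$ and for every trajectory $X$.
\begin{itemize}
\item[(H1)] $|p_i|\leq\nu$.
\item[(H2)] $V_t(J)\leq M_1(|J|/|I|)^{1+\beta'}V_t(I)$ for all $I\subset J$, and $M_1^{-1}\leq\theta(X(s),s)/\theta(X(t),t)\leq M_1$ for $t/2\leq s\leq t$.
\item[(H3)] $|\theta(y,s)/\theta(X(t),t)-1|\leq\kappa_0$ whenever $(1-\kappa)t\leq s\leq t$ and $|y-X(s)|\leq\kappa\,\ell(X(t),t)$.
\item[(H4)] $\lp{p_i(t)}_{x,r}\leq Z\,\cW(x,r,t)$ for all $x$ and $r$.
\end{itemize}
The constants are fixed in the order $M_1,\kappa_0,\kappa,Z,\nu,\epsilon$. With $M_0=M_0(M,\beta,m_1)\geq1$ from Lemma \ref{harnack}, we set
\[
M_1=4\max(M,e^{M_0}),\qquad\kappa=\kappa_0/(20M_0).
\]
The constants $\kappa_0\leq1/2$ and $Z\geq1$ are chosen in Proposition \ref{schauder}. Implicit constants depend only on $M,\beta,\beta',m_1$. We write $o(1)$ for a quantity that tends to zero as $\nu\to0$, with the earlier constants fixed, uniformly over all solutions as above. The time variable is often omitted.

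The quantity $W^4/r$ increases with the interval $B(x,r)$. Together with (H2) this gives, for $|x'-x|\lesssim r$,
\begin{equation}\label{W}
W(x',s)\lesssim\max\big\{(s/r)^{1/4},(s/r)^\gamma\big\}W(x,r),\qquad\gamma=\tfrac{2+\beta'}4\in(\tfrac12,1).
\end{equation}
By (H2), the length of a material interval changes at most by a factor $M_1$ between the times $s\in[t/2,t]$ and $t$. Hence
\begin{equation}\label{Wt}
\bar\theta(X(s),r,s)\lesssim\bar\theta(X(t),r,t)\qquad(t/2\leq s\leq t),
\end{equation}
and the same inequality holds for $W$ and $\cW$.

\subsection{The velocity}
We write $p$ for either slope.

\begin{lem}\label{vel}
Let $W,\cW$ be evaluated at $(x,r,t)$.
\begin{enumerate}
\item[(a)] We have $\osc_{B(x,r)}p\lesssim Z(W+\nu^{1/2}\min(1,r/t))$. Consequently $[p]_{1/2}\lesssim Zt^{-1/2}$, and
\[
\Omega_p(x,r)\lesssim Z\big(W+\nu^{1/2}(r/t)^\vartheta\big)\quad(\vartheta=\tfrac12,\tfrac34),\qquad\Omega_p(x,r)\leq o(1)(r/t)^{1/4}.
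\]
If $r\leq4\theta(x)$, then $\Omega_p(x,r)\lesssim ZW$.
\item[(b)] At each fixed height $y\geq0$, we have $|\delta_r^2w_j^\lin(x,y)|\lesssim Z\cW$ and $|\delta_r^2R_j(x,y)|\leq o(1)\cW$.
\item[(c)] Let $y(\cdot)$ be a constant, or $\lambda\theta(\cdot)$ with $\lambda\in[0,1]$. Then
\[
\osc_{B(x,r)}w_j^\lin(\cdot,y(\cdot))\lesssim Z(W+\nu^{1/2}r/t),\qquad\osc_{B(x,r)}R_j(\cdot,y(\cdot))\leq o(1)(W+r/t).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $r\geq t$ the first bound is (H1). For $r\leq t$ use \eqref{LP}, with (H4) and \eqref{W} for $\varrho\leq t$, and with $\lp p\lesssim\nu$ for $\varrho\geq t$. The next bounds follow from \eqref{W}, from $W\leq(r/t)^{1/2}$, and from interpolation with (H1). If $r\leq4\theta(x)$, then $\theta\simeq\theta(x)$ on $B(x,r)$ by (H1). Hence $W\gtrsim\min\{(r/t)^{1/2},(r/t)^{3/4}\}$, which gives the last claim. Taking $\vartheta=3/4$ and using $\osc p\leq2\nu$, we also get the quadratic bound
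\begin{equation}\label{quad}
\Omega_{p_j}(x,r)\osc_{B(x,2r)}p_i\lesssim\nu ZW+\nu Z^2(r/t)^{3/2}=o(1)\cW .
\end{equation}

(b) By the second line of \eqref{LP}, $\osc_{B(x',s)}\delta_rp\lesssim Z(s/r)^{1/4}\cW$ for $s\leq r$ and $x'\in B(x,r)$. For $s\geq r$ it gives
\[
\osc_{B(x,s)}\delta_rp\lesssim Z\big(W(x,s)+\nu^{1/2}rs^{1/2}t^{-3/2}\big)\lesssim Z(s/r)^\gamma\cW .
\]
So $\Omega_{\delta_rp}(x,r)\lesssim Z\cW$. Apply the first bound of Lemma \ref{priv} to $\delta_rf_j$, and the last one to $f=f_j$, $g=f_j(\cdot+r)$, together with \eqref{quad}.

(c) Let $y$ be constant. For $r\geq t$, use Lemma \ref{priv} and (a). For $r\leq t$, use Marchaud's identity
\[
\delta_r=2^{-n}\delta_{2^nr}-\sum_{0\le k<n}2^{-k-1}\delta^2_{2^kr},\qquad 2^nr\simeq t .
\]
The first term is bounded by Lemma \ref{priv} and (a), and the others by (b). The sum is geometric by \eqref{W}. If $y=\lambda\theta$, we must also change the height. We do so at the one of the two points where $\theta$ is larger. The change is at most $r$ and at most the width at that point, so Lemma \ref{priv} and the last claim of (a) apply.
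\end{proof}

Lemmas \ref{priv} and \ref{vel}(a) also show that, at every point $x$,
\begin{equation}\label{across}
|w^{(i)}-w^{(0)}|+|U-U^{(0)}|\lesssim\min\big\{ZW(x,\theta),\ o(1)(\theta/t)^{1/4}\big\},\qquad W(x,\theta)\simeq\min\big\{(\theta/t)^{1/2},(\theta/t)^{3/4}\big\}.
\end{equation}

\subsection{The mean interface}
At scales much larger than the width, $h$ is better than (H4) predicts.

\begin{lem}\label{mean}
For all $x,r,t$,
\[
\lp{\partial_xh}_{x,r}\lesssim\Big(Ze^{-ct/r}+Z\big(\bar\theta(x,r)/r\big)^{1/4}+o(1)\Big)\cW(x,r).
\]
\end{lem}

\begin{proof}
Let $X$ be the trajectory through $(x,t)$. By \eqref{kin} and \eqref{across},
\begin{equation}\label{heq}
\partial_sh+\dot X\partial_xh+\Lambda h=\sum_jm_j\Re R_j(\cdot,0)-\big(U^{(0)}-U^{(0)}(X)\big)\partial_xh+F^*,
\end{equation}
with $|F^*(y)|\lesssim ZW(y,\theta(y))+ZW(X,\theta(X))$. We apply Lemma \ref{duh}(a) with $\tau=t/2$, using \eqref{test}, \eqref{W} and \eqref{Wt}.

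The first term on the right contributes $o(1)\cW$ by Lemma \ref{vel}(b). In the second, write $\partial_xh=\partial_xh(X)+(\partial_xh-\partial_xh(X))$. The constant part contributes $O(\nu Z\cW)$ by Lemma \ref{vel}(b). The other part is at most $o(1)z^{3/2}\cW$ by \eqref{quad}.

For $F^*$ we may assume $\zeta=\bar\theta(x,r)/r\leq1$, since otherwise the lemma follows from (H4). By \eqref{Wt} and (H1), $\theta(y,s)\lesssim(\zeta+\nu)rz$. Then \eqref{W} gives $|F^*|\lesssim Z(\zeta+\nu)^{1/4}zW$.
\end{proof}

\subsection{The coupled system}

\begin{prop}\label{schauder}
There are $\kappa_0$ and $Z$, depending only on $M,\beta,\beta',m_1$, such that for small $\nu$ the assumptions (H1)--(H4) imply (H4) with $Z/2$ in place of $Z$.
\end{prop}

\begin{proof}
Fix $(x,r,t)$. Let $d=\theta(x,t)$ and $\ell=\ell(x,t)$, and let $W,\cW$ denote the values at $(x,r,t)$. We use two more constants $\kappa_2\ll\kappa_1\ll\kappa$. If $r\geq\kappa_2t$, then $\lp p_{x,r}\lesssim\nu=o(1)\cW$. So let $r\leq\kappa_2t$.

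\smallskip
\textbf{Case 1: $d\geq t$.} Here $W\simeq(r/t)^{1/2}$. We use \eqref{single} on $[t/2,t]$, with $Y(t)=x$. By \eqref{gap} and \eqref{across}, $\theta(Y(s),s)\geq t/2$.

We claim that the right-hand side of \eqref{single} oscillates by at most $o(1)(\varrho/t)^{1/2}$ on $B(Y(s),\varrho)$. For the first and third terms this follows from Lemma \ref{priv} and $[p]_{1/2}\lesssim Zt^{-1/2}$, since both carry a factor $\nu$. The second term oscillates by $O(\nu\varrho/t)$ if $\varrho\leq t$, by \eqref{far}, and by $o(1)(\varrho/t)^{1/4}$ if $\varrho\geq t$, by Lemma \ref{vel}(a). Lemma \ref{duh}(a) now gives
\begin{equation}\label{c1}
\lp p_{x,r}\lesssim\big(Ze^{-c/\kappa_2}+o(1)\big)\cW .
\end{equation}

\smallskip
\textbf{Case 2: $d\leq t$ and $r\leq\kappa_1\ell$.} By (H3), $W\simeq(\ell r)^{1/2}/t\geq r/t$. Let $X$ be the trajectory through $(x,t)$, let $s\in[(1-\kappa)t,t]$, and put $z=1+|y-X(s)|/r$. We freeze the width at the value $d$. The error this makes is
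\[
\Gamma_{j,\lambda}(y)=w_j^\lin(y,\lambda\theta(y))-w_j^\lin(y,\lambda d).
\]
By \eqref{kin}, $\partial_sf+\dot X\partial_xf+A_df=(F_1,F_2)$, where, with $j\neq i$,
\[
F_i=m_i\Re R_i(\cdot,0)+m_j\Re\big(R_j(\cdot,\theta)+\Gamma_{j,1}\big)-\big(U^{(i)}-U(X)\big)p_i .
\]
The difference $F_1-F_2$ has a better form. Let $U_d=\sum_jm_j\int_0^1\Im w_j^\lin(\cdot,\lambda d)\,d\lambda$. Then
\[
d\,\partial_xU_d=\Lambda(1-e^{-d\Lambda})(m_1f_1-m_2f_2)=(A_df)_1-(A_df)_2 ,
\]
and \eqref{mass} gives
\[
F_1-F_2=-\partial_xH,\qquad H=(\theta-d)\big(U-U(X)\big)+d\sum_jm_j\int_0^1\Im\big(R_j(\cdot,\lambda\theta)+\Gamma_{j,\lambda}\big)d\lambda .
\]
Put $\zeta=Z(\kappa_0^{1/4}+\kappa_1/\kappa)+o(1)$. We claim that
\begin{equation}\label{claim}
|F_i(y)-F_i(X)|\lesssim\zeta Wz^2,\qquad\text{and}\qquad|H(y)-H(X)|\lesssim d\,\zeta Wz^4\quad\text{if }r\geq d .
\end{equation}

By Lemma \ref{vel}(c), the increments from $X$ to $y$ of the terms $R_j$ are at most $o(1)Wz$. Those of $p$, $U$, $U^{(i)}$ and $\Gamma_{j,\lambda}$ are $O(ZWz)$. Since $|p|\leq\nu$, and $U^{(i)}(X)-U(X)=o(1)$ by \eqref{across}, the last term of $F_i$ satisfies \eqref{claim}. It remains to treat $\Gamma_{j,\lambda}$ and $(\theta-d)(U-U(X))$.

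Suppose first that $|y-X|\leq\kappa\ell$. Then $|\theta(y)-d|\leq\kappa_0d$, which settles the product. For $\varrho\leq d$ we have $W(y,\varrho)\simeq(\varrho/r)^{1/2}W$. So Lemmas \ref{priv} and \ref{vel}(a) give
\[
|\Gamma_{j,\lambda}(y)|\lesssim Z(\kappa_0d/r)^{1/2}W .
\]
This suffices if $r\geq d$. If $r\leq d$, only $\lambda=1$ is needed. The function $w_j^\lin$ is harmonic, so at heights comparable to $d$ its gradient is $O(Z(d/r)^{1/2}W/d)$. Therefore
\[
|\Gamma_{j,1}(y)-\Gamma_{j,1}(X)|\lesssim Z(r/d)^{1/2}Wz .
\]
The geometric mean of the last two bounds is at most $Z\kappa_0^{1/4}Wz$.

Suppose now that $\varrho=|y-X|\geq\kappa\ell$. Then $1\leq(\kappa_1/\kappa)z$, so the increments $O(ZWz)$ are $O(\zeta Wz^2)$. It is enough to show that $\theta(y)\lesssim dz^2$. By (H3) at $(y,s)$, we have $\theta\simeq\theta(y)$ on $B(y,\kappa\ell(y,s))$. If this interval contains $X$, then $\theta(y)\simeq d$. Otherwise (H2) gives
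\[
\kappa\ell(y,s)\theta(y)\lesssim V_s(B(X,2\varrho))\lesssim(\varrho/\kappa\ell)^3\kappa\ell d ,
\]
and hence $(\theta(y)/d)^{3/2}\lesssim z^3$. This proves \eqref{claim}.

With $b=\min(1,d/r)$ we deduce $\lp{F_i}+b^{-1}\lp{F_1-F_2}\lesssim\zeta W$. Also $b/r\geq1/(\kappa_1t)$. Lemma \ref{duh}(b) with $\tau=\kappa t$ yields
\begin{equation}\label{c2}
\lp p_{x,r}\lesssim\Big(Z\big(e^{-c\kappa/\kappa_1}+\kappa_0^{1/4}+\kappa_1/\kappa\big)+o(1)\Big)\cW .
\end{equation}

\smallskip
\textbf{Case 3: $d\leq t$ and $\kappa_1\ell\leq r\leq\kappa_2t$.} By (H2) and (H3), $\bar\theta=\bar\theta(x,r)\lesssim(r/\kappa_1\ell)^2d=\kappa_1^{-2}r^2/t$. This is at most $t$ if $\kappa_2\leq\kappa_1$. By \eqref{test} and (H2),
\[
\lp{\partial_x\theta}_{x,r}\lesssim\bar\theta/r\lesssim\kappa_1^{-3/2}W .
\]
Since $\bar\theta/r\lesssim\kappa_2/\kappa_1^2$, Lemma \ref{mean} gives
\begin{equation}\label{c3}
\lp p_{x,r}\lesssim\Big(\kappa_1^{-3/2}+Z\big(e^{-c/\kappa_2}+(\kappa_2/\kappa_1^2)^{1/4}\big)+o(1)\Big)\cW .
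\end{equation}

\smallskip
Choose $\kappa_0$, which fixes $\kappa$, then $\kappa_1$, and then $\kappa_2$, so that the terms proportional to $Z$ in \eqref{c1}, \eqref{c2} and \eqref{c3} contribute at most $Z\cW/4$. Take for $Z$ a large multiple of $\kappa_1^{-3/2}$, and finally take $\nu$ small.
\end{proof}

\section{Control for the distance between the interfaces}\label{distance}

\subsection{Long intervals}
For an interval $J$ at time $t$ put $Q_J=|J|^3/(tV_t(J))$. This number is large when $J$ is much longer than the diffusion length. On such intervals the flow of $U$ is almost affine, all the way back to $t=0$.

\begin{lem}\label{long}
Every material interval satisfies
\begin{equation}\label{len}
\big||J(t)|^{3/4}-|J(0)|^{3/4}\big|\leq o(1)\,t^{3/4}.
\end{equation}
There is $Q_0=Q_0(Z)$ such that, if $J=J(t)$ has $Q_J\geq Q_0$, then
\begin{gather}
\Big(\frac{|I|}{|J|}-CZQ_J^{-1/4}-o(1)\Big)_+^{1+\beta}V_t(J)\leq MV_t(I)\qquad\text{for all } I\subset J,\label{largeD}\\
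|J(t)|\gtrsim|J(0)|\,\big(1+t/|J(0)|\big)^{-o(1)}.\label{stretch}
\end{gather}
\end{lem}

\begin{proof}
Let $L=|J(s)|$ and $Q=Q_{J(s)}$. Lemmas \ref{priv} and \ref{vel}(a) give $\osc_{J(s)}U\leq o(1)(L/s)^{1/4}$, and \eqref{len} follows.

For $x\in J(s)$ we have $W(x,L,s)\lesssim Q^{-1/4}L/s$. Hence Lemma \ref{vel}(c) gives
\begin{equation}\label{ode}
|s\dot L/L|\lesssim ZQ^{-1/4}+o(1).
\end{equation}
Choose $Q_0$ so that $|s\dot L/L|\leq1/6$ whenever $Q\geq Q_0$. By continuity backwards from $t$, we get $Q(s)\geq(t/s)^{1/2}Q(t)$ and $d\log(L/s)/d\log s\leq-5/6$ for all $s\leq t$. Now \eqref{stretch} follows from \eqref{len} for $s\leq|J(0)|$ and from \eqref{ode} for larger $s$.

Let $\xi(s)\in[0,1]$ be the relative position in $J(s)$ of a trajectory. Then $L|\dot\xi|$ is at most the distance on $J(s)$ between $U$ and its affine interpolant. If $L\geq s$, this distance is at most $o(1)(L/s)^{1/4}$.

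If $L\leq s$, then $\theta\leq L/Q+2\nu L\leq L$ on $J(s)$. So \eqref{across} allows us to replace $U$ by $U^{(0)}$, with an error $O(ZW(x,L))$. A continuous function that vanishes at both ends of an interval is bounded there by the supremum of its second differences, as one sees at an extremum. By Lemma \ref{vel}(b), the distance is thus $O(Z\cW(x,L))$. In both cases
\[
s|\dot\xi|\lesssim ZQ^{-1/4}+o(1)\min\big\{(L/s)^{1/2},(L/s)^{-3/4}\big\}.
\]
Integrating, $|\xi(t)-\xi(0)|\lesssim ZQ_J^{-1/4}+o(1)$. Apply this to the endpoints of $I$, and use \eqref{D} and the conservation of volume, to obtain \eqref{largeD}.
\end{proof}

\subsection{The limit equation}
We recall three classical facts on a continuous weak solution $\Theta\geq0$ of \eqref{pme} in $\R\times(0,1]$. The constants depend only on $m_1m_2$.
\begin{enumerate}
\item As $\tau\to0$, $\Theta(\cdot,\tau)$ converges vaguely to a Radon measure $\mu$, its initial trace. For all $x,r,\tau$ one has $\mu(B(x,r))\leq C(r^3/\tau+\tau^{1/2}\Theta(x,\tau)^{3/2})$ \cite{AC}.
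\item The trace determines the solution \cite{DK}.
\item If $N=\sup_{R\geq r}R^{-3}\mu(B(x,R))$, then $\Theta\leq C\tau^{-1/3}r^2N^{2/3}$ on $B(x,r)$ for $\tau\leq c/N$ \cite{BCP}.
\end{enumerate}

\begin{lem}\label{harnack}
Suppose that the trace $\mu\neq0$ satisfies \eqref{D}, with $\beta<2$. There is $M_0=M_0(M,\beta,m_1)$ such that, for $1/2\leq\tau\leq1$, $\Theta$ is positive and smooth, and $|\partial_x\sqrt\Theta|+|\partial_x^2\Theta|\leq M_0$. Moreover $\Theta(\cdot,1)$ satisfies \eqref{D} with $M_0$ in place of $M$.
\end{lem}

\begin{proof}
The measure $\mu$ is doubling and so has no atoms. Up to the factor $M$, the ratio $s^{-3}\mu(B(x,s))$ decreases at least like $s^{\beta-2}$. Hence there is $r(x)>0$ with $\mu(B(x,r(x)))=r(x)^3$, and $r(y)\simeq r(x)$ whenever $|y-x|\lesssim r(x)$.

Apply (1) with a small multiple of $r(x)$, and (3) with a large multiple. We find $\Theta\simeq r(x)^2$ on $B(x,r(x))\times[\frac14,1]$. The function $r(x)^{-2}\Theta(x+r(x)\xi,\tau)$ solves \eqref{pme}, which is now uniformly parabolic. Interior regularity gives the derivative bounds.

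Let $V=\Theta(\cdot,1)\,dx$. For $s\lesssim r(x)$ we have $V(B(x,s))\simeq s\,r(x)^2$. For $s\geq r(x)$, cover $B(x,s)$ with overlap at most two by intervals $B(y,r(y))$, $y\in B(x,s)$. They lie in $B(x,Cs)$ by \eqref{D}, and $V$ and $\mu$ give comparable mass to each of them. Hence $V(B(x,s))\lesssim\mu(B(x,s))\lesssim V(B(x,Cs))$. It follows that $V(B(x,s))\simeq\mu(B(x,s))$ for all $s\geq r(x)$. So $s^{-1-\beta}V(B(x,s))$ is decreasing up to a constant factor, which is the last claim.
\end{proof}

\subsection{The compactness argument}

\begin{prop}\label{width}
For small $\nu$, (H1)--(H4) imply (H2) with $M_1/2$ and (H3) with $\kappa_0/2$.
\end{prop}

\begin{proof}
Fix $R\geq1$. We first claim that, for $\nu$ small, the second part of (H2) holds with $M_1/2$, (H3) holds with $\kappa_0/2$, and
\begin{equation}\label{smallD}
V_t(J)\leq2M_0(|J|/|I|)^{1+\beta}V_t(I)\qquad\text{whenever } I\subset J\subset B(x,R\ell(x,t)).
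\end{equation}
If not, one of these fails along a sequence of solutions and points $(x,t)$ with $\nu\to0$. We omit the index. Let $d=\theta(x,t)$, $\ell=\ell(x,t)$, and let $X$ be the trajectory through $(x,t)$. Define
\[
\tilde\theta(\xi,\tau)=\frac1d\,\theta(X(\tau t)+\ell\xi,\tau t),\qquad\tilde u(\xi,\tau)=\frac t\ell\big(U(X(\tau t)+\ell\xi,\tau t)-\dot X(\tau t)\big).
\]
Then $\partial_\tau\tilde\theta+\partial_\xi(\tilde\theta\tilde u)=0$ on $\R\times(0,1]$, and $\tilde\theta(0,1)=1$.

Suppose that $d/t$ stays bounded below. Then $|\partial_\xi\tilde\theta|\leq2\nu\ell/d\to0$. By \eqref{len}, the material interval that equals $[x,x+d]$ at time $t$ has length $(1+o(1))d$ at all earlier times. Its volume is constant and $\theta$ oscillates by $O(\nu d)$ on it. So $\tilde\theta\to1$ locally uniformly, a contradiction.

We may thus assume $d/t\to0$. In this part of the proof, constants may depend on $\kappa$, $Z$ and a compact subset of $\R\times(0,1]$. By (H3) and repeated use of (H2), at the corresponding points we have
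\begin{equation}\label{resc}
\bar\theta(\cdot,\ell)\leq Cd,\qquad(t/\ell)\,W(\cdot,\varrho\ell)\leq C\max(\varrho^{1/4},\varrho^\gamma).
\end{equation}
Since $\partial_\xi\tilde\theta=(t/\ell)\partial_x\theta$, Lemma \ref{vel} shows that $\tilde\theta$ is locally bounded in $C^{1,1/4}_\xi$ and that $\tilde u$ is locally bounded. By the equation, along a subsequence $\tilde\theta$ and $\partial_\xi\tilde\theta$ converge locally uniformly, to $\tilde\Theta$ and $\partial_\xi\tilde\Theta$.

To identify the limit of $\tilde u$, note that \eqref{across} gives
\[
U=(m_2-m_1)\partial_xh-2m_1m_2\,\partial_x\theta+\sum_jm_j\Im R_j(\cdot,0)+O\big((d/t)^{3/4}\big).
\]
The last term is $o(\ell/t)$, since $\ell/t=(d/t)^{1/2}$. The increments of $R_j$ over distances $O(\ell)$ are $o(\ell/t)$ by Lemma \ref{vel}(c). For each fixed $\varrho$, Lemma \ref{mean} gives $(t/\ell)\lp{\partial_xh}_{\cdot,\varrho\ell}\to0$, because $\ell/t\to0$ and $d/\ell\to0$. Insert this in \eqref{LP}. The part of the integrand coming from $W$ is dominated by means of \eqref{resc}, and the rest contributes $O(\nu^{1/2}\ell/t)$, as in Lemma \ref{vel}(a). So the increments of $\partial_xh$ are $o(\ell/t)$ as well, and
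\[
\tilde u\to-2m_1m_2\big(\partial_\xi\tilde\Theta(\xi,\tau)-\partial_\xi\tilde\Theta(0,\tau)\big).
\]
Put $Y(\tau)=2m_1m_2\int_\tau^1\partial_\xi\tilde\Theta(0,\tau')\,d\tau'$. Then $\Theta(\xi,\tau)=\tilde\Theta(\xi-Y(\tau),\tau)$ solves \eqref{pme}, and $\dot Y=-2m_1m_2\,\partial_\xi\Theta(Y,\tau)$.

The number $Q_J$ is invariant under our rescaling, so $\Theta(\cdot,\tau)$ satisfies \eqref{largeD} without the term $o(1)$. For a fixed interval, $Q_J\to\infty$ as $\tau\to0$, because its mass stays bounded. Hence the trace of $\Theta$ satisfies \eqref{D}, with the constant $M$ of the initial data. It is not zero, since $\Theta(0,1)=1$. So Lemma \ref{harnack} applies. In particular, on $[\frac12,1]$,
\[
\Big|\frac d{d\tau}\log\tilde\Theta(0,\tau)\Big|=2m_1m_2\,|\partial_\xi^2\Theta(Y,\tau)|\leq M_0,\qquad\big|\partial_\xi\tilde\Theta^{1/2}\big|\leq M_0 .
\]
By the choice of $M_1$ and $\kappa$, the limit satisfies the three claimed bounds with room to spare. This contradiction proves the claim.

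It remains to improve the first part of (H2). Choose $A>1$ with $A^{\beta'-\beta}=2M$. By \eqref{largeD}, there is $R$ such that, for small $\nu$,
\begin{equation}\label{step}
V_t(J)\leq2M(|J|/|I|)^{1+\beta}V_t(I)\qquad\text{if } I\subset J,\quad|J|\leq A|I|,\quad Q_J\geq R^2 .
\end{equation}
If $Q_J<R^2$, then $J\subset B(x,R\ell(x,t))$, where $x\in J$ is a point at which $\theta$ equals its mean on $J$. So \eqref{smallD} applies to such $J$.

Given $I\subset J$, take a chain $J=J_0\supset\dots\supset J_n=I$ in which all ratios of lengths equal $A$, except that the last may be smaller. Use \eqref{step} as long as $Q_{J_k}\geq R^2$. Each full step costs $2MA^{1+\beta}=A^{1+\beta'}$. If some $Q_{J_k}<R^2$, finish at the first such $k$ by applying \eqref{smallD} to $I\subset J_k$. The resulting constant is $2\max(M,M_0)\leq M_1/2$.
\end{proof}

\subsection{Pointwise bounds}
From now on $\nu$ is fixed, small enough for the statements above and for one absorption in Section \ref{slope}. Implicit constants may now also depend on $\kappa$ and $Z$.

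Let $X$ be a trajectory and $r\geq t$. By \eqref{len}, \eqref{D} and (H2),
\begin{equation}\label{vol}
V_t(B(X(t),r))\simeq V_0(B(X(0),r)).
\end{equation}
If $\theta(x,t)\leq t\leq r$, comparison with $B(x,\kappa\ell)$ through (H2) and (H3) gives
\begin{equation}\label{spread}
\bar\theta(x,r,t)\lesssim t\,\big(\theta(x,t)/t\big)^{1-\beta'/2}(r/t)^{\beta'} .
\end{equation}
If $\theta(x,t)\geq t$, then $\bar\theta(x,t,t)\simeq\theta(x,t)$ by (H1). Combining these facts,
\begin{equation}\label{point}
t\min\big\{a,a^{2/(2-\beta')}\big\}\lesssim\theta(X(t),t)\lesssim t(1+a),\qquad a=t^{-2}V_0(B(X(0),t)).
\end{equation}

\section{Control for the slopes}\label{slope}

\begin{prop}\label{slopes}
If $\epsilon$ is small enough, (H1)--(H4) imply $|p_i|\leq\nu/2$.
\end{prop}

\begin{proof}
Fix $(x,t)$, and let $X$ be the trajectory through it. We distinguish two cases by means of a large constant $K$, independent of $\epsilon$.

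\smallskip
\textbf{Case 1: $\theta(x,t)\leq t/K$.} Since $\theta\geq0$ and $[\partial_x\theta]_{1/2}\lesssim t^{-1/2}$, we have $|\partial_x\theta(x,t)|\lesssim K^{-1/3}$. Fix $\lambda\in(0,1)$, depending on $\nu$ and $Z$, such that $|\partial_xh-e^{-\lambda t\Lambda}\partial_xh|\leq\nu/10$ at time $t$. This is possible by Lemma \ref{vel}(a).

Let $F$ be the right-hand side of \eqref{heq}. The slopes are at most $2\epsilon$ for small times, so Duhamel's formula gives
\[
\big|e^{-\lambda t\Lambda}\partial_xh(x,t)\big|\leq2\epsilon+\int_0^t\big|\partial_xe^{-(\lambda t+t-s)\Lambda}F(X(s),s)\big|\,ds .
\]
The kernel of $\partial_xe^{-\tau\Lambda}$ has mean zero and is $O(\tau(\tau+|y|)^{-3})$. By Lemmas \ref{priv} and \ref{vel}(a), the increment of $F-F^*$ from $X(s)$ to $y$ is at most $o(1)\nu(|y-X(s)|/s)^{1/4}$. Its contribution is at most
\[
o(1)\,\nu\int_0^t(t-s)^{-3/4}s^{-1/4}ds\leq\nu/10 .
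\]
This is the last condition on $\nu$, and it does not involve $\lambda$ or $K$.

Next, $|F^*(y,s)|\lesssim s^{-1/2}\big(\theta(y,s)^{1/2}+\theta(X(s),s)^{1/2}\big)$. By \eqref{spread} and \eqref{vol},
\[
V_s(B(X(s),Lt))\lesssim K^{\beta'/2-1}L^3t^2\qquad(L\geq1,\ s\leq t).
\]
As $\theta$ is Lipschitz, $t^{-1}\theta(X(s)+t\xi,s)\to0$ when $K\to\infty$, uniformly for $s\leq t$ and bounded $\xi$. For large $K$ this quantity is also at most $1+|\xi|$ everywhere. Hence the contribution of $F^*$ tends to zero as $K\to\infty$. Fix $K$ so that this contribution and $|\partial_x\theta(x,t)|$ are both at most $\nu/10$. Then $|p_i(x,t)|\leq\nu/2$ if $\epsilon\leq\nu/20$.

\smallskip
\textbf{Case 2: $\theta(x,t)\geq t/K$.} Constants $c_K,C_K$ may depend on everything fixed so far, but not on $\epsilon$ or on the number $R$ below. By (H1) and \eqref{vol}, $V_0(B(X(0),t))\geq c_Kt^2$. For small $\epsilon$ this forces $\theta_0(X(0))\geq c_Kt$. By scaling we may assume $\theta_0(X(0))=1$, so that $t\leq C_K$.

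Let $R\geq1+C_K$ and $\epsilon\leq1/(12R)$. Then $\frac12\leq\theta_0\leq2$ on $B(X(0),3R)$. By \eqref{len} and \eqref{point},
\[
c_K\leq\theta(y,s)\leq C_K\qquad\text{for } s\leq t,\quad|y-X(s)|\leq R .
\]
Take a smooth $\chi$ with $0\leq\chi\leq1$, $\chi(0)=0$ and $\chi=1$ outside $(-1,1)$. Put
\[
\chi_R(y,s)=\chi\Big(\frac{y-X(s)}R\Big),\qquad g(s)=\max_i\sup_y\big(e^{-Ls}|p_i(y,s)|-\chi_R(y,s)\big)_+ .
\]
If $g(s)>0$, it is attained at a point $y$ with $|y-X(s)|<R$. We evaluate \eqref{slopeeq} there, with the sign of $p_i(y)$.

The transport term is $(\dot X-\tilde U_i)\partial_y\chi_R$. It is $O(R^{-1}+(Rs)^{-1/2})$ by Lemma \ref{priv} and $[p]_{1/2}\lesssim s^{-1/2}$. Since $k_{ii}\geq0$, the term $j=i$ is at most $m_i\,P.V.\int k_{ii}(\chi_R(\xi)-\chi_R(y))\,d\xi$. This has the same bound, because $\alpha^2k_{ii}$ is bounded and differs from its value at $\alpha=0$ by $O(|\alpha/s|^{1/2})$. For $j\neq i$ we have $|k_{ij}|\leq C_K(1+\alpha^2)^{-1}$ and
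\[
e^{-Ls}|p_j(\xi)|\leq g+\chi_R(y)+C|\alpha/R|^{1/2}.
\]
Altogether, for almost every $s$ with $g(s)>0$,
\[
g'\leq(C_K-L)\big(g+\chi_R(y)\big)+C_KR^{-1/2}(1+s^{-1/2}).
\]
Take $L=C_K$. Since $g\leq2\epsilon$ for small times, we get $|p_i(x,t)|\leq C_K(\epsilon+R^{-1/2})$. Choose $R$ large, and then $\epsilon$ small.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Local theory depending on the width}

\begin{prop}\label{local}
There are $N_*,c_*>0$, depending only on $m_1$, such that the following holds. If the data are bounded, have slopes at most $N\leq N_*$, and $\theta_0\geq\delta>0$, then there is a solution on $[0,c_*\delta]$ with
\[
|p_i|\leq2N,\qquad\theta\geq\delta/2,\qquad[\partial_xp_i(t)]_{1/2}\lesssim Nt^{-3/2}.
\]
Solutions with $\inf\theta_0>0$ and slopes at most $1/4$ are determined by their data.
\end{prop}

\begin{proof}
Suppose first that $f_{1,0}-\delta$ and $f_{2,0}$ belong to $C_c^\infty$. By \cite[Theorem 1.2]{BM} there is a maximal solution, with $(f_1-\delta,f_2)$ continuous in $H^{8/5}$ and smooth in every $H^k$ for $t>0$. It continues as long as the $H^{8/5}$ norm is bounded and the distance is bounded below. We work on an interval, of length at most $\delta$, on which $|p_i|\leq2N$ and $\theta\geq\delta/2$.

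\emph{Smoothing.} Fix $t_0>0$. Let $S$ be the supremum of $(t-t_0)^{3/2}[\partial_xp_i(t)]_{1/2}$ over $i$ and over a compact time interval starting at $t_0$. By \eqref{test} and \eqref{LP}, $[\partial_xp]_{1/2}\simeq\sup_{x,r}r^{-3/2}\lp p_{x,r}$. By interpolation, $[p]_{3/4}^2\lesssim N[\partial_xp]_{1/2}$.

Use \eqref{single} on $[t-\tau,t]$, with $\tau=(t-t_0)/2$. By Lemma \ref{priv}, applied as in Lemma \ref{vel}(b), the second differences of $R_i$ and $w_i$ at height zero are $O(NS(r/\tau)^{3/2})$ and $O(S(r/\tau)^{3/2})$. By \eqref{far}, those of $w_j(\cdot,\theta)=\mathcal C_{f_j}(x+\ii f_i(x))$ are $O(N(1+S)(r/\tau)^{3/2})$. In the transport term write $p_i=p_i(Y)+(p_i-p_i(Y))$. For the first part use these second differences, and for the other use $[U^{(i)}]_{3/4}[p_i]_{3/4}\lesssim NS\tau^{-3/2}$. Lemma \ref{duh}(a) gives
\[
\lp{p_i(t)}_{x,r}\lesssim\big(e^{-c\tau/r}S+N(1+S)\big)(r/\tau)^{3/2}.
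\]
We use this when $r/\tau$ is below a small constant, and $\lp p\lesssim N$ otherwise. For small $N_*$ we get $S\lesssim N$. Now let $t_0\to0$.

\emph{Slope and width.} By \eqref{slopeeq} and $k_{ii}\geq0$, the maximal slope grows at most like $e^{Ct/\delta}$. Since $[p]_{1/2}\lesssim Nt^{-1/2}$, \eqref{gap} gives $|\frac d{dt}\theta(Y,t)^{1/2}|\lesssim Nt^{-1/2}$. Both working assumptions are thus improved on $[0,c_*\delta]$.

\emph{Continuation.} The $L^2$ norm of $(f_1-\delta,f_2)$ is bounded because the potential energy decreases, see for instance \cite{Wang}. To bound $p_i$ in $L^1$, let
\[
\Phi(p)=\sqrt{p^2+\eta^2}-\eta,\qquad T_{ij}v=\partial_x\,P.V.\int K_{ij}\,(v(x)-v(\xi))\,d\xi .
\]
Convexity and $k_{ii}\geq0$ give $\Phi'(p_i)T_{ii}p_i\leq T_{ii}\Phi(p_i)$. Since $|\Phi'(a)b|\lesssim\Phi(a)+\Phi(b)$, \eqref{slopeeq} yields
\[
\partial_t\Phi(p_i)\leq\sum_jm_jT_{ij}\Phi(p_i)+C\int\frac{\Phi(p_i(x))+\Phi(p_1(\xi))+\Phi(p_2(\xi))}{\alpha^2+\delta^2}\,d\xi .
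\]
The first term integrates to zero in $x$. By Gronwall's inequality, and then $\eta\to0$, $p_i$ stays bounded in $L^1$. Interpolation with $C^{1,1/2}$ bounds it in $H^s$ for $s<3/4$, away from $t=0$. So the solution exists on $[0,c_*\delta]$.

\emph{General data.} Cut off slowly towards the constants $(\delta,0)$, and mollify. This keeps $\theta_0\geq\delta$ and changes the maximal slope arbitrarily little. By \eqref{sup},
\begin{equation}\label{time}
\|\partial_tf\|_\infty\lesssim\|f\|_\infty+t^{-1/2}.
\end{equation}
The Arzel\`a--Ascoli theorem and dominated convergence in \eqref{comp} give the solution.

\emph{Uniqueness.} Let $e=f-\tilde f$ be the difference of two solutions. At a point where $e_i$ attains its supremum, the two slopes agree and $\Delta_{ii}\geq\tilde\Delta_{ii}$. By \eqref{comp} and the properties of $k_{ij}$, the term $j=i$ of $\partial_te_i$ is nonpositive. The other term is at most $C\|e\|_\infty/\inf\min(\theta,\tilde\theta)$. If the supremum is not attained, the same holds in the limit along any maximizing sequence, by compactness of the translates in $C^1_{\rm loc}$. Gronwall's inequality for $\|e\|_\infty$ concludes.
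\end{proof}

\subsection{The bootstrap}
Assume first that $\inf\theta_0>0$, and take the solution of Proposition \ref{local}. For small $T$ it satisfies (H1), and also (H4), because $\lp p_{x,r}\lesssim\epsilon(r/t)^{3/2}$. As $t\to0$, we have $\theta/\theta_0\to1$, $X(t)-X(0)\to0$ and $\ell\to0$, all uniformly. So (H2) and (H3) hold for small $T$ too.

Let $T^*$ be the supremum of the times up to which the solution exists and satisfies (H1)--(H4), and suppose $T^*<\infty$. By \eqref{point} the width is bounded below on $[0,T^*)$. By Lemma \ref{vel}(a), \eqref{time} holds there, so $f$ is bounded. Proposition \ref{local} then extends the solution beyond $T^*$.

Propositions \ref{schauder}, \ref{width} and \ref{slopes} improve each assumption by a factor two on $[0,T^*]$. Near $T^*$, the functions $\log\theta$ and $\log\cW$ are uniformly continuous in time, $U$ is bounded, $p$ is continuous with values in $C^{1/2}$, and $\cW\geq cr^{1/2}$. Hence the assumptions persist for a short time, a contradiction. The solution is global, and \eqref{est1}, \eqref{est2} follow from (H1), Lemma \ref{vel}(a) and \eqref{point}.

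In general, use the data $(f_{1,0}+\delta,f_{2,0})$, which satisfy \eqref{D} with the same $M$. The bounds \eqref{est1}, \eqref{est2} and \eqref{time} are uniform in $\delta$. By \eqref{D} and $a(1)>0$, $a(t)$ is bounded below on compact subsets of $(0,\infty)$. Proposition \ref{local}, applied from positive times, gives uniform $C^{2,1/2}$ bounds on these sets. A subsequential limit as $\delta\to0$ is the required solution, and it attains its data uniformly by \eqref{time}.\qed

\subsection{Proof of Corollary \ref{thin}}
Take $\beta=0$ and $\beta'/(2-\beta')=\eta$. Since $a(t)\geq2\sigma/t$, the lower bound on $\theta$ is \eqref{est2}. For $t\leq\sigma$ the upper bound follows from \eqref{point}.

Let $t\geq\sigma$ and $\theta(x,t)\geq\sigma$. By (H2) and (H3), the interval $J=B(x,C\ell(x,t))$ has $Q_J\geq Q_0$ for a large constant $C$, and $V_t(J)\simeq|J|\,\theta(x,t)$. The corresponding material interval satisfies $M\sigma|J(0)|\geq V_t(J)$, and therefore $|J(0)|\gtrsim\sigma$. By \eqref{stretch}, for small $\nu$,
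\[
\theta(x,t)\lesssim\sigma|J(0)|/|J|\lesssim\sigma(1+t/\sigma)^\eta .
\]

The two-phase equation is $\partial_t\bar f=\mathcal M(\bar f)$, where $\mathcal M(f)=\Re w_f(\cdot,0^\pm)-f'\,\Im w_f(\cdot,0^\pm)$ with either sign. Compare $w_{f_j}$ and $w_h$ at a height $y$ by \eqref{far}, and return to height zero by Lemma \ref{priv}. With \eqref{kin} and \eqref{across} this gives
\[
\|\partial_th-\mathcal M(h)\|_\infty\lesssim\Big(\frac{\|\theta\|_\infty}t\Big)^{1/2}+\inf_{y>0}\Big(\frac{\|\theta\|_\infty}y+\Big(\frac yt\Big)^{1/2}\Big)\lesssim\Big(\frac\sigma t\Big)^{1/2}+\Big(\frac\sigma t\Big)^{1/4}.
\]
The solution $\bar f$ of \cite{Cam} is bounded, has slope at most $\epsilon$, and satisfies $|\partial_x^2\bar f|\lesssim1/t$. The uniqueness argument in Proposition \ref{local} therefore bounds $\frac d{dt}\|h-\bar f\|_\infty$ by the last expression. Integrating in time and using $|f_i-h|\leq\theta$ completes the proof.\qed

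\end{document}
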